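# The exact failure of controlled L-theory to be a homology theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranicki and Yamasaki proved that the ε-controlled $L$-groups of a fibration are homology groups when the coefficient ring is $\mathbb Z$ and $\mathrm{Wh}(\pi_1F\times\mathbb Z^k)=0$ for all $k$, where $F$ is the fibre. We remove these hypotheses. For every ring with involution and every polyhedral stratified system of fibrations, we identify the cofibre of the assembly map with the Tate spectrum of a truncated lower $K$-homology spectrum. We determine the optimal universal exponent of this cofibre in each dimension of the control space. We also prove stability of the controlled groups with constants depending only on that dimension.

## 1. Introduction

Let $p\colon M\to X$ be a map to a finite simplicial complex and $R$ a ring with involution. The group $L_n^{\delta,\epsilon}(X;p,R)$ of [RY] consists of free $n$-dimensional quadratic Poincaré complexes of radius $\epsilon$, modulo cobordisms of radius $\delta$.

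### Previous results

- **Assembly.** Ranicki and Yamasaki [RY, Theorems 8.4, 8.5] prove the Mayer–Vietoris property and the assembly isomorphism when $R=\mathbb Z$ and $p$ is a fibration whose connected fibre satisfies $\mathrm{Wh}(\pi_1F\times\mathbb Z^k)=0$ for all $k\ge0$. In general they obtain a stably exact sequence with projective terms [RY, Theorem 7.3]. For trivial local fundamental groups see also [PQR, F].
- **Stability.** For polyhedral stratified systems of fibrations, Pedersen and Yamasaki [PY, Theorem 1] show that the groups do not depend on $(\delta,\epsilon)$ when $\kappa\epsilon\le\delta\le\delta_0$. Their constants depend on $n$ and on $X$. For constant coefficients they also compare the stable group with a bounded $L$-group [PY, §7].
- **Other theories.** Assembly is an isomorphism for controlled $L^{-\infty}$-theory (Yamasaki [Y1], corrected in [Y2]) and for nonconnective controlled $K$-theory (Quinn [Q2]).

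### New results

Give $X$ the metric $\|x-y\|=\max_v|x_v-y_v|$ in barycentric coordinates. We work with *tame* control maps (§2.1). These include Hurewicz fibrations and the stratified systems of [PY].

**Theorem A.** *For each $d$ there are constants $\delta_d>0$ and $\kappa_d\ge1$ with the following property. Let $p$ be tame with $\dim X\le d$, let $R$ be any ring with involution, and let $n\ge0$. Then all relax-control maps between the groups $L_n^{\delta,\epsilon}(X;p,R)$ with $0<\kappa_d\epsilon\le\delta\le\delta_d$ are isomorphisms.*

Write $L_n^c(X;p,R)$ for the common value. The dependence on $d$ is necessary (Remark 5.2). The proof does not give explicit constants.

For a connected space $F$, let $\mathbb L(F)$ be the 4-periodic free quadratic $L$-spectrum of $R[\pi_1F]$. Let $\mathbb W(F)$ be the lower $K$-theory spectrum with its $C_2$-action by duality (§2.3). It satisfies
$$\pi_q\mathbb W(F)=\widetilde K_q(R[\pi_1F])\quad(q\le0),\qquad \pi_q\mathbb W(F)=0\quad(q>0).$$
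Here $\widetilde K_0$ is the reduced projective class group and $\widetilde K_q=K_q$ for $q<0$. For a spectrum-valued functor $E$, Quinn's homology spectrum [Q1] is
$$\mathbb H(X;E)=\operatorname*{hocolim}_{\sigma}E(p^{-1}\sigma),$$
where $\sigma$ runs over the closed simplices of $X$. Its homotopy groups are written $H_*(X;E)$.

**Theorem B.** *For every tame $p$ and every $R$ there is a spectrum $\mathbb L^c(p)$ with $\pi_n\mathbb L^c(p)=L_n^c(X;p,R)$ for $n\ge0$. There are cofibre sequences, natural for inclusions of subcomplexes,*
$$\mathbb H(X;\mathbb L)\xrightarrow{\ A\ }\mathbb L^c(p)\longrightarrow\big(\tau_{\ge1}\mathbb H(X;\mathbb W)\big)^{tC_2},\tag{1}$$
$$\mathbb L^c(p)\longrightarrow\mathbb H(X;\mathbb L^{-\infty})\longrightarrow\big(\tau_{\le0}\mathbb H(X;\mathbb W)\big)^{tC_2},\tag{2}$$
*where $A$ is the assembly map and $(-)^{tC_2}$ is the Tate construction.*

Let $\mathcal E_n(p,R)$ be the $n$-th homotopy group of the third term of (1), so that
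$$\cdots\to\mathcal E_{n+1}(p,R)\to H_n(X;\mathbb L)\xrightarrow{A}L_n^c(X;p,R)\to\mathcal E_n(p,R)\to\cdots$$
is exact. Put $\phi(m)=\#\{1\le s\le m: s\equiv0,1,2,4\bmod 8\}$, and for $d\ge1$ put
$$e(d)=\begin{cases}2^{\phi(d-1)+1},&4\nmid d,\\ 2^{\phi(d)+1},&4\mid d.\end{cases}$$
This sequence begins $2,4,8,16,16,16,16,32,32,64$, and $e(d)=2^{d/2+O(1)}$. A *local fundamental group* is the fundamental group of a path component of a fibre of $p$.

**Theorem C.** *Let $d\ge1$.*

1. *If $p$ is tame and $\dim X\le d$, then $e(d)$ annihilates $\mathcal E_*(p,R)$, and hence the kernel and cokernel of $A$.*
2. *Let $p$ be tame and $r\ge1$. If $K_q(R\pi)=0$ for all $q\le-r$ and all local fundamental groups $\pi$, then $e(r)$ annihilates $\mathcal E_*(p,R)$, whatever the dimension of $X$.*
3. *The bound on $\mathcal E_*$ in part 1 is optimal for every $d$. If $p$ is the identity of $S^d$ and*
$$R_d=\mathbb Q[t_0,\dots,t_d]/(t_0+\dots+t_d-1,\ t_0t_1\cdots t_d)$$
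*has the trivial involution, then $\mathcal E_1(p,R_d)$ has an element of order exactly $e(d)$.*

**Corollary D.** *Let $p$ be tame and $\dim X\le d$.*

1. *The map $A$ is an equivalence if $\widetilde K_q(R\pi)$ is uniquely 2-divisible for $1-d\le q\le0$ and all local fundamental groups $\pi$.*
2. *Let $F$ be path connected. Assembly is an equivalence for all the projections $S^j\times F\to S^j$ with $1\le j\le d$ if and only if $\widehat H^*(C_2;\widetilde K_q(R[\pi_1F]))=0$ for $1-d\le q\le0$.*
3. *Let $X=X_1\cup X_2$ be a union of subcomplexes, and put*
$$I=\ker\big(H_0(X_1\cap X_2;\mathbb W)\to H_0(X_1;\mathbb W)\oplus H_0(X_2;\mathbb W)\big).$$
*The total cofibre of the Mayer–Vietoris square for $\mathbb L^c$ is $(\Sigma HI)^{tC_2}$. So this square is a homotopy pushout exactly when $\widehat H^*(C_2;I)=0$.*

By the Bass–Heller–Swan decomposition, Corollary D(1) contains the Ranicki–Yamasaki theorem. Here are three further cases with $R=\mathbb Z$.

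- For local fundamental group $C_5$ or $C_{23}$, assembly is always an isomorphism, although $\mathrm{Wh}\ne0$. The groups $\widetilde K_0$ are $0$ and $\mathbb Z/3$, and the negative $K$-groups vanish.
- For $\pi_1F=C_6$ we have $\widetilde K_0=0$ and $K_{-1}=\mathbb Z$. Assembly is an isomorphism over every graph and fails for $S^2\times F\to S^2$.
- For arbitrary finite local fundamental groups, $K_q=0$ for $q\le-2$ [Car]. So $4$ annihilates the kernel and cokernel of assembly in every dimension.

**Sources of the method.** Sequences of rescaled complexes of bounded dimension are used in proofs of the Farrell–Jones conjecture [BLR], and the shifting argument in Lemma 3.2 is standard in controlled algebra. The description of decorations by Tate spectra goes back to Weiss and Williams [WW]. Sequence (2) has the shape of Weinberger's destabilization sequence in stratified surgery [Wn]. The numbers $e(d)$ are those of Bredon and Landweber [L].

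## 2. Conventions and quoted results

### 2.1. Tame maps

Write $Y^r$ for the closed $r$-neighbourhood of $Y\subset X$. For $0\le s\le\frac12$ define $\rho_s\colon X\to X$ by
$$\rho_s(x)_v=\frac{\max(x_v-s\|x\|,0)}{\sum_w\max(x_w-s\|x\|,0)}.$$
Then $\rho_0=\mathrm{id}$, and $\rho_s$ maps each closed simplex to itself.

Suppose $\dim X\le d$. The denominator has at most $d+1$ nonzero terms and is at least $1/(2d+2)$. So $\rho$ is Lipschitz in $(x,s)$, with a constant depending only on $d$. Every coordinate $x_v\le s/(d+1)$ is sent to zero, so
$$\rho_s\big(Y^{s/(d+1)}\big)\subset Y\quad\text{for every subcomplex }Y.\tag{3}$$

A homotopy $h_t$ of $Z\subset X$ with $h_0=\mathrm{id}$ is *covered* if there is a homotopy $\tilde h_t$ of $p^{-1}Z$ such that $p\tilde h_t=h_tp$ and $\tilde h_0$ is fibrewise homotopic to the identity. Call $p$ **tame** if:

- (T1) the homotopy $\rho_s$ is covered;
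- (T2) for each simplex $\sigma$, the linear contraction of $\sigma$ to some vertex $b_\sigma$ is covered.

Tameness is preserved by fibre homotopy equivalence, restriction to subcomplexes and finite disjoint unions. Hurewicz fibrations are tame by homotopy lifting.

A polyhedral stratified system of fibrations, as in [PY, §4], is fibre homotopy equivalent to a map with an iterated mapping cylinder decomposition. Over an ordered simplex $[v_0,\dots,v_k]$, the total space of the latter is glued from pieces $F_{v_j}\times[v_j,\dots,v_k]$ along maps of the first factors. Both $\rho_s$ and the contraction to $v_k$ preserve the faces $[v_j,\dots,v_k]$. They lift by acting on the second factors, so these maps are tame.

### 2.2. Geometric algebra

We use the definitions of [RYK, RY]. A geometric module is a free $R$-module on a finite family of points of $M$. A morphism is a linear combination of paths between basis elements. Duality reverses paths and conjugates coefficients. A homotopy of morphisms deforms paths relative to their endpoints and collects terms.

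Up to a factor of 2, the radius of a morphism or homotopy is the largest diameter in $X$ of a path or path homotopy occurring in it. The radius of a sum is at most the maximum of the radii. The radius of a composite is at most their sum.

A Poincaré complex or cobordism *has radius $\epsilon$* if it is $\epsilon$ quadratic and $\epsilon$ Poincaré in the sense of [RY]. Two complexes with the same class in $L_n^{\delta,\epsilon}$ are joined by a single cobordism of radius $100\delta$ [RY, Proposition 3.7].

Let $\mathcal G(M)$ be the category of geometric modules and uncontrolled homotopy classes of morphisms. For path connected $M$ it is equivalent to the category of finitely generated free $R[\pi_1M]$-modules. We abbreviate $E(\mathcal G(M))$ to $E(M)$.

### 2.3. K- and L-theory

Categories are additive with involution, and functors preserve the involution. We take $K$- and $L$-spectra of the stable category of bounded complexes, with its quadratic Poincaré structure, as in [CDH].

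Let $K(\mathcal A)$ be connective $K$-theory, *without* idempotent completion, and let $\mathbb K(\mathcal A)$ be nonconnective $K$-theory. Both have $C_2$-actions. Put
$$\mathbb W(\mathcal A)=\operatorname{cofib}\big(K(\mathcal A)\to\mathbb K(\mathcal A)\big).$$
By cofinality, $\mathbb W(\mathcal A)$ has no positive homotopy groups.

The spectrum $\mathbb L(\mathcal A)$ is 4-periodic. For $n\ge0$, the group $L_n(\mathcal A)=\pi_n\mathbb L(\mathcal A)$ is the cobordism group of quadratic Poincaré complexes in degrees $0,\dots,n$ [R2]. We use three known facts.

**(F1)** The functors $\mathbb K$ and $\mathbb L^{-\infty}$ send a Karoubi filtration $\mathcal A\to\mathcal U\to\mathcal U/\mathcal A$ compatible with the involution to a cofibre sequence [CaP, CP]. In the language of [CDH], such a filtration gives a Karoubi sequence of categories of complexes, and both functors are Karoubi-localising.

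**(F2)** There is a natural cofibre sequence
$$\mathbb L(\mathcal A)\to\mathbb L^{-\infty}(\mathcal A)\to\mathbb W(\mathcal A)^{tC_2}.$$
This is the spectrum form of the Ranicki–Rothenberg sequences. It restates the cartesian square with rows $\mathbb L\to\mathbb L^{-\infty}$ and $K^{tC_2}\to\mathbb K^{tC_2}$. See the Main Theorem and the cofinality proposition in the introduction of [CDH].

**(F3)** The functors $K$, $\mathbb K$, $\mathbb W$ and $\mathbb L$ commute with filtered colimits and arbitrary products. For products in $K$-theory see [C, KW]. For $\mathbb L$ this follows from periodicity and the description by complexes in a fixed range of degrees.

By (F2), $\mathbb L^{-\infty}$ preserves finite products. Hence all five functors send direct sums of functors to sums of maps.

## 3. Sequence categories

Fix $d$. Consider a sequence $\mathbf p$ of tame maps $p_i\colon M_i\to X_i$ with $\dim X_i\le d$, rings with involution $R_i$, and positive numbers $\epsilon_i\to0$. "Almost all" means all but finitely many. Constants in $O(\epsilon_i)$ are independent of $i$.

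Define an additive category with involution $\mathcal Q=\mathcal Q(\mathbf p,\boldsymbol\epsilon)$ as follows.

- Objects are sequences of geometric $R_i$-modules on $M_i$.
- Morphisms are sequences of geometric morphisms of radius $O(\epsilon_i)$.
- Two morphisms are identified if they are homotopic, for almost all $i$, by homotopies of radius $O(\epsilon_i)$.

For a sequence of subcomplexes $Y=(Y_i)$, write $\mathcal Q(Y)$ for the category of the restricted control maps. Write $\prod'$ for the reduced product $\operatorname{colim}_N\prod_{i\ge N}$. If all $X_i$ have dimension zero, then all radii vanish and $\mathcal Q=\prod'\mathcal G(M_i)$, independently of $\boldsymbol\epsilon$.

**Lemma 3.1.** *For $n\ge0$,*
$$L_n(\mathcal Q)\cong\operatorname*{colim}_{a\le b,\ a\to\infty}\ {\prod_i}'\,L_n^{b\epsilon_i,a\epsilon_i}(X_i;p_i,R_i).$$

*Proof.* A Poincaré complex in degrees $0,\dots,n$, together with a contraction of the cone of its duality map, consists of finitely many morphisms satisfying finitely many equations. In $\mathcal Q$ it is therefore represented by Poincaré complexes of radius $a\epsilon_i$, for one constant $a$ and almost all $i$. Conversely, such a sequence defines a Poincaré complex in $\mathcal Q$. The same holds for cobordisms. Finally, equality in $L_n^{b\epsilon_i,a\epsilon_i}$ is witnessed by one cobordism of radius $100b\epsilon_i$. ∎

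A sequence of maps of total spaces covering uniformly Lipschitz maps of the bases induces a functor between sequence categories.

**Lemma 3.2.** *Let $\tilde h_{i,t}$, $0\le t\le1$, be homotopies covering homotopies $h_{i,t}(x)$ that are Lipschitz in $(x,t)$, uniformly in $i$.*

1. *If $|t_i-u_i|=O(\epsilon_i)$, the functors induced by $(\tilde h_{i,t_i})$ and $(\tilde h_{i,u_i})$ are unitarily isomorphic. For fibrewise homotopies no condition on $t_i,u_i$ is needed.*
2. *The functors $F_0,F_1$ induced by the two ends give the same maps on the homotopy groups of $K$, $\mathbb K$, $\mathbb W$, $\mathbb L$ and $\mathbb L^{-\infty}$.*

*Proof.* (1) The tracks of the basis elements between times $t_i$ and $u_i$ form a morphism of radius $O(\epsilon_i)$. The reversed tracks give both its dual and its inverse. A path of radius $O(\epsilon_i)$ sweeps out a square of diameter $O(\epsilon_i)$ in the base, which proves naturality.

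(2) Put $N_i=\lceil1/\epsilon_i\rceil$ and define a functor $S$ by
$$S(B)_i=\bigoplus_{j=1}^{N_i-1}(\tilde h_{i,j/N_i})_*B_i .$$
The uniform Lipschitz bound makes this well defined on morphisms. The tracks from time $j/N_i$ to $(j+1)/N_i$, for all $j$ at once, give a unitary natural isomorphism $F_0\oplus S\cong S\oplus F_1$. Cancel the map induced by $S$. ∎

Let $\mathcal Q(X)_Y\subset\mathcal Q(X)$ be the full subcategory of objects lying over $Y_i^{C\epsilon_i}$, for some $C$ and almost all $i$. Each object of $\mathcal Q(X)$ splits orthogonally as $B=B^{\le C}\oplus B^{>C}$, according to whether a basis element lies over $Y_i^{C\epsilon_i}$. Any morphism between $B$ and an object of $\mathcal Q(X)_Y$ factors through $B^{\le C}$ for large $C$. So these splittings form a Karoubi filtration.

**Lemma 3.3.** *The functor $\mathcal Q(Y)\to\mathcal Q(X)_Y$ is an equivalence.*

*Proof.* Given $C$, put $s_i=(d+1)C\epsilon_i$, which is at most $\frac12$ for almost all $i$. By (T1), the lifts of $\rho_{s_i}$ induce compatible endofunctors $r_C$ of $\mathcal Q(X)$ and $\mathcal Q(Y)$. By Lemma 3.2(1) there are compatible unitary natural isomorphisms $\eta\colon\mathrm{id}\cong r_C$. By (3), $r_C$ moves everything over $Y_i^{C\epsilon_i}$ to lie over $Y_i$.

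Applied to objects, this proves essential surjectivity. If $f$ is a morphism between objects over $Y$, then $f=\eta^{-1}r_C(f)\eta$ lies over $Y$ for large $C$, which proves fullness. Applying $r_C$ to a null-homotopy proves faithfulness. ∎

Suppose $\dim X_i\le k$, where $1\le k\le d$. Let $Y_i$ be the $(k-1)$-skeleton. Let $X_i'$ be the disjoint union of the closed $k$-simplices, and $Y_i'$ the disjoint union of their boundaries. Pull back the control maps along $g\colon X_i'\to X_i$. Distinct components of $X_i'$ are at least $1/(d+1)$ apart and all distances are at most 1, so $g$ is $(d+1)$-Lipschitz.

**Lemma 3.4.** *For $E=\mathbb K$ or $\mathbb L^{-\infty}$, the following square is a homotopy pushout:*
$$\begin{array}{ccc}E\mathcal Q(Y')&\to&E\mathcal Q(X')\\ \downarrow&&\downarrow\\ E\mathcal Q(Y)&\to&E\mathcal Q(X).\end{array}$$

*Proof.* By (F1) and Lemma 3.3, it suffices to show that $g$ induces an equivalence
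$$\mathcal Q(X')/\mathcal Q(X')_{Y'}\to\mathcal Q(X)/\mathcal Q(X)_Y .$$
For $x$ in the interior of a $k$-simplex $\sigma$, put $m(x)=\min_{v\in\sigma}x_v$. In both $X_i$ and $X_i'$, this is the distance from $x$ to the $(k-1)$-skeleton. The open ball of radius $m(x)$ about $x$ lies in the interior of $\sigma$. There $g$ is an isometry, covered by a homeomorphism.

Basis elements over the skeleton can be discarded in the quotient, so the functor is essentially surjective.

In either quotient, a morphism out of $B$ is represented by those of its paths that start in $B^{>C}$, for any $C$. It vanishes if and only if, for some $C$, this restriction has a null-homotopy of radius $O(\epsilon_i)$. Homotopies fix endpoints, so we may increase $C$ and restrict the null-homotopy. Once $C\epsilon_i$ exceeds the radii involved, all remaining paths and homotopies lie over open $k$-simplices. They then lift uniquely along $g$ with the same radii. This proves fullness and faithfulness. ∎

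**Proposition 3.5.** *If $\epsilon_i\le\epsilon_i'$ and $\epsilon_i'\to0$, the relax-control functor $\mathcal Q(\mathbf p,\boldsymbol\epsilon)\to\mathcal Q(\mathbf p,\boldsymbol\epsilon')$ induces an equivalence on $\mathbb L$.*

*Proof.* We first prove this for $E=\mathbb K$ and $E=\mathbb L^{-\infty}$, by induction on the bound $k$ for the dimensions. For $k=0$ the two categories are equal.

For $k\ge1$, the inductive hypothesis applies to $Y$ and $Y'$. The simultaneous contraction of the simplices of $X'$ to the vertices $b_\sigma$ is uniformly Lipschitz, and it is covered by (T2). By Lemma 3.2(2), the inclusion of these vertices induces an equivalence on $E\mathcal Q$ at both scales. So the claim holds for $X'$. Lemma 3.4 then gives it for $X$.

The functor is bijective on objects, so it is surjective on $\pi_0K$. The group $\pi_0\mathbb W$ is the cokernel of $\pi_0K\to\pi_0\mathbb K$, and $\pi_q\mathbb W=\pi_q\mathbb K$ for $q<0$. Hence the functor induces an equivalence on $\mathbb W$. Now apply (F2). ∎

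## 4. Proof of Theorem A

**Lemma 4.1.** *For each $d$ and $n$ there are $\eta>0$ and $\lambda\ge1$ such that the following statements hold for $n$-dimensional Poincaré complexes, for all tame $p$ with $\dim X\le d$, all $R$, and all $0<\epsilon\le\epsilon'\le\eta$.*

- **(S)** *A complex of radius $\epsilon'$ is joined to a complex of radius $\lambda\epsilon$ by a cobordism of radius $\lambda\epsilon'$.*
- **(I)** *A complex of radius $\epsilon$ with a null-cobordism of radius $\epsilon'$ has a null-cobordism of radius $\lambda\epsilon$.*

*Proof.* Otherwise, for each $i$ choose a counterexample $(p_i,R_i,\epsilon_i,\epsilon_i',c_i)$ with $\eta=1/i$ and $\lambda=i$. Pass to a subsequence on which the same statement fails.

If (S) fails, then $(c_i)$ defines an element of $L_n\mathcal Q(\mathbf p,\boldsymbol\epsilon')$. By Proposition 3.5 it comes from $L_n\mathcal Q(\mathbf p,\boldsymbol\epsilon)$. So for some constant $C$, almost every $c_i$ is joined to a complex of radius $C\epsilon_i$ by a cobordism of radius $C\epsilon_i'$. This is a contradiction for large $i$.

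If (I) fails, then $(c_i)$ lies in the kernel of the same isomorphism. So for some $C$, almost every $c_i$ has a null-cobordism of radius $C\epsilon_i$. This is again a contradiction. ∎

We next remove the dependence on $n$. Call the complexes of [RY], which lie in degrees $0,\dots,n$, *short*. Their cobordisms lie in degrees $0,\dots,n+1$ and are also called short. *Long* complexes and cobordisms are defined by the same formulae, but may occupy any finite set of degrees.

**Lemma 4.2.** *There is an absolute constant $\mu$ such that, for all control maps, all rings and all $n\ge1$:*

1. *a long $n$-dimensional Poincaré complex of radius $\epsilon$ is joined to a short one of radius $\mu\epsilon$ by a long cobordism of radius $\mu\epsilon$;*
2. *a short complex with a long null-cobordism of radius $\epsilon$ has a short null-cobordism of radius $\mu\epsilon$.*

*Proof.* We use the following constructions from [R1, §§3–4] and [R3, §1].

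- Union of cobordisms, and transport of structure along chain equivalences.
- The boundary $\partial N$ of an $m$-dimensional quadratic complex $N$. It has a null-cobordism $\partial N\to N^{m-*}$ whose cone is equivalent to $N$.
- The Thom complex of a Poincaré pair. Its boundary is homotopy equivalent to the boundary of the pair.
- Algebraic surgery on $N$. It preserves $\partial N$ up to homotopy equivalence, and its trace is a Poincaré cobordism if $N$ is Poincaré.

These constructions and the accompanying chain homotopies are given degreewise by fixed matrix formulae. Apart from signs, neither the formulae nor their verification depends on the dimension or length of the complexes. So each construction multiplies radii by at most an absolute constant. Explicit constants for all but surgery are in [RY, §§2–3]. Below, all maps have radius $O(\epsilon)$ and all equations hold up to homotopies of radius $O(\epsilon)$, with absolute constants.

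In case 1, let $(N,\theta)$ be the given complex and put $m=n$. In case 2, let $(N,\theta)$ be the Thom complex of the null-cobordism and put $m=n+1$. In both cases $\partial N$ is equivalent to a complex in degrees $\ge0$.

*One surgery.* Let $f\colon N\to D=N/N_{\le m}$ be the projection onto degrees $>m$. Each map $f\theta_sf^*\colon D^{m-r-s}\to D_r$ vanishes for degree reasons. So we can do surgery on the pair $(f,(0,\theta))$. The result has modules
$$N_r\oplus D_{r+1}\oplus D^{m+1-r}.$$
The off-diagonal entries of its differential are $\pm f$ and $\pm(1+T)\theta_0f^*$. The third summand is nonzero only for $r\le0$. Hence $N'=N_{\le m}\oplus D^{m+1-*}$ is a subcomplex, and the quotient is, up to signs and a shift, the cone of the identity of $D$. The result of the surgery is therefore equivalent to $N'$, which lies in degrees $\le m$.

Transport the quadratic structure to $N'$. Then $N'$ is equivalent to the cone of $\partial N'\to(N')^{m-*}$, and $\partial N'\simeq\partial N$. So $N'$ is also equivalent to a complex in degrees $\ge0$. This gives maps $\Gamma\colon N'_r\to N'_{r+1}$ with $d\Gamma+\Gamma d=1$ in degrees $r<0$.

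*One folding.* For $r\le0$ the map $\Gamma d$ is an idempotent on $N_r'$. Let $P_r=(N_r',\Gamma d)$ and $Z=(N_0',1-\Gamma d)$ be the corresponding projective modules. The maps $d$ and $\Gamma d\Gamma$ give isomorphisms
$$N_0'\cong Z\oplus P_0,\qquad N_r'\cong P_{r+1}\oplus P_r\quad(r<0).$$
They split $N'$ as the sum of $N_m'\to\dots\to N_1'\to Z$ and elementary complexes $P_r\xrightarrow{1}P_r$. Put $U=N'_{-1}\oplus N'_{-3}\oplus\cdots$. Then
$$Z\oplus U\ \cong\ Z\oplus\bigoplus_{r\le0}P_r\ \cong\ N_0'\oplus N'_{-2}\oplus\cdots .$$
Each of these two isomorphisms is a direct sum of the previous ones, so its radius does not depend on the number of summands. Discard the elementary complexes and add $U\xrightarrow1U$ in degrees 1 and 0. This gives an equivalent free complex $N''$ in degrees $0,\dots,m$.

In case 1, $N''$ is the required short complex. In case 2, take the null-cobordism $\partial N''\to(N'')^{m-*}$ and replace $\partial N''$ by the original short complex, to which it is homotopy equivalent. ∎

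*Proof of Theorem A.* Let $n\ge1$. Statements (S) and (I) for short complexes imply their long versions: shorten the given complex and null-cobordism by Lemma 4.2, apply the short statement, and glue. Conversely, the long versions imply the short ones: apply the long statement, then shorten the resulting complex and cobordism. Here a cobordism from $c$ to $c'$ is regarded as a null-cobordism of $c\oplus-c'$. Both implications change $\eta$ and $\lambda$ by absolute factors.

Shifting degrees by 2 identifies long complexes and cobordisms in dimension $n$ with those in dimension $n+4$, and it preserves radii. So Lemma 4.1 for $n=0,\dots,4$ gives constants $\eta,\lambda$ that work for all $n$.

Put $\kappa_d=\lambda$ and $\delta_d=\eta/100$, and consider a map $L_n^{\delta,\epsilon}\to L_n^{\delta',\epsilon'}$ in the stated range. It is surjective by (S), applied to $\epsilon/\lambda$ and $\epsilon'$, because $\lambda\epsilon'\le\delta'$. An element of its kernel has a null-cobordism of radius $100\delta'\le\eta$. By (I) it has one of radius $\lambda\epsilon\le\delta$, so it is zero. ∎

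## 5. Proof of Theorem B and Corollary D

Fix $p$ and $R$. Let $\mathcal Q(p)$ be the category of the constant sequence, with $\epsilon_i=2^{-i}$. It has a shift endofunctor $\mathrm{sh}(B)_i=B_{i+1}$. For each of our five functors $E$, define
$$E^c(p)=\operatorname{fib}\big(1-\mathrm{sh}\colon E\mathcal Q(p)\to E\mathcal Q(p)\big).$$
For every abelian group $G$, the following sequence is exact:
$$0\to G\xrightarrow{\rm diag}{\prod}'G\xrightarrow{1-\mathrm{sh}}{\prod}'G\to0.\tag{4}$$
In Lemma 3.1 the pairs with $b\ge\kappa_da$ are cofinal. So Theorem A gives $L_n\mathcal Q(p)\cong\prod'L_n^c(X;p,R)$, compatibly with the shift. By (4),
$$\pi_n\mathbb L^c(p)\cong L_n^c(X;p,R)\qquad(n\ge0).$$

### The assembly map

For a spectrum $Z$ put $\Pi Z=\operatorname{colim}_N\prod_{i\ge N}Z$. This functor is exact, and $\pi_*\Pi Z=\prod'\pi_*Z$.

Let $\sigma$ be a simplex. Forgetting control gives a functor $\mathcal Q(p|\sigma)\to\prod'\mathcal G(p^{-1}\sigma)$. It induces an equivalence on each $E$, because by (T2) and Lemma 3.2 both sides receive an equivalence from $E\mathcal Q(p|b_\sigma)$. For $E=K,\mathbb K,\mathbb W,\mathbb L$, fact (F3) therefore gives
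$$E\mathcal Q(p|\sigma)\simeq\Pi E(p^{-1}\sigma),\tag{5}$$
naturally in $\sigma$ and compatibly with the shift.

The constant-sequence functor $\mathcal G\to\prod'\mathcal G$ is fixed by the shift. Combined with the inverse of the forget-control equivalence, it defines a natural map $E(p^{-1}\sigma)\to E^c(p|\sigma)$. By (4) and (5), this map is an equivalence for $E=K,\mathbb K,\mathbb W,\mathbb L$. It is also an equivalence for $E=\mathbb L^{-\infty}$, by (F2) and exactness of the Tate construction.

Inclusions induce a map
$$\alpha_E\colon\operatorname*{hocolim}_\sigma E\mathcal Q(p|\sigma)\to E\mathcal Q(p).$$
Taking fibres of $1-\mathrm{sh}$ gives the assembly map, in its usual form:
$$A_E\colon\ \mathbb H(X;E)\simeq\operatorname*{hocolim}_\sigma E^c(p|\sigma)\longrightarrow E^c(p).$$
The map $A$ of Theorem B is $A_{\mathbb L}$.

**Proposition 5.1.** *The maps $A_{\mathbb K}$ and $A_{\mathbb L^{-\infty}}$ are equivalences. The map $A_{\mathbb W}$ induces a $C_2$-equivariant equivalence $\tau_{\le0}\mathbb H(X;\mathbb W)\simeq\mathbb W^c(p)$.*

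*Proof.* Let $E=\mathbb K$ or $\mathbb L^{-\infty}$. If $X$ is a simplex, its face poset has a terminal object, so $\alpha_E$ is an equivalence. The same follows for finite disjoint unions of simplices, since $\mathcal Q$ turns disjoint unions into products.

The source of $\alpha_E$ sends the square $(Y',X',Y,X)$ to a homotopy pushout, because the nerves of the four face posets form a pushout along an inclusion. The target does so by Lemma 3.4. By induction on the dimension, $\alpha_E$ is an equivalence. Hence so is $A_E$.

Every object of $\mathcal Q(p)$ is a finite direct sum of objects, each lying over a single simplex. Thus $\alpha_K$ is a map of connective spectra that is surjective on $\pi_0$. Its cofibre therefore has homotopy only in degrees $\ge1$. Since $\alpha_{\mathbb K}$ is an equivalence,
$$\operatorname{fib}(\alpha_{\mathbb W})\simeq\operatorname{cofib}(\alpha_K).$$
So $\alpha_{\mathbb W}$ is an isomorphism on $\pi_q$ for $q\le0$. Its target has no positive homotopy groups.

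By (5) and exactness of $\Pi$, the source of $\alpha_{\mathbb W}$ is $\Pi\,\mathbb H(X;\mathbb W)$. Therefore, compatibly with the shift,
$$\pi_q\mathbb W\mathcal Q(p)\cong\begin{cases}\prod'H_q(X;\mathbb W),&q\le0,\\0,&q>0.\end{cases}$$
By (4), $\mathbb W^c(p)$ has no positive homotopy groups and $A_{\mathbb W}$ is an isomorphism in degrees $\le0$. All these maps are equivariant by naturality. ∎

*Proof of Theorem B.* The Tate construction commutes with fibres and finite homotopy colimits. So (F2) gives a map of cofibre sequences
$$\begin{array}{ccccc}\mathbb H(X;\mathbb L)&\to&\mathbb H(X;\mathbb L^{-\infty})&\to&\mathbb H(X;\mathbb W)^{tC_2}\\ \downarrow&&\downarrow&&\downarrow\\ \mathbb L^c(p)&\to&(\mathbb L^{-\infty})^c(p)&\to&\mathbb W^c(p)^{tC_2}.\end{array}$$
By Proposition 5.1, the middle vertical map is an equivalence and the bottom row is (2). The cofibre of the left vertical map is then the fibre of the right vertical map. That fibre is $(\tau_{\ge1}\mathbb H(X;\mathbb W))^{tC_2}$, which proves (1). ∎

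Write $\mathbb D(p)=\tau_{\ge1}\mathbb H(X;\mathbb W)$. The nerve of the face poset has dimension at most $d$. So $\mathbb H(X;-)$ raises the top degree of homotopy by at most $d$. In particular, $\mathbb D(p)$ has homotopy only in degrees $1,\dots,d$.

*Proof of Corollary D.* (1) The spectrum $\mathbb H(X;\tau_{\le-d}\mathbb W)$ has no positive homotopy groups. Hence
$$\mathbb D(p)\simeq\tau_{\ge1}\mathbb H(X;\tau_{\ge1-d}\mathbb W).$$
By (T2), each $p^{-1}\sigma$ is homotopy equivalent to a fibre. So 2 is invertible on $\mathbb D(p)$, and its Tate spectrum vanishes.

(2) Here $\mathbb H(S^j;\mathbb W)\simeq\mathbb W(F)\vee\Sigma^j\mathbb W(F)$ equivariantly. Therefore
$$\mathbb D(p)\simeq\Sigma^j\tau_{\ge1-j}\mathbb W(F).\tag{6}$$
Passing from $j-1$ to $j$ adds one Postnikov layer, with group $\widetilde K_{1-j}$. The homotopy groups of the Tate spectrum of that layer are the Tate cohomology groups of $\widetilde K_{1-j}$. The claim follows by induction on $j$.

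(3) Let $U\to V\to Z$ be the Mayer–Vietoris cofibre sequence for $\mathbb H(-;\mathbb W)$. Consider the map
$$\operatorname{cofib}(\tau_{\ge1}U\to\tau_{\ge1}V)\to\tau_{\ge1}Z.$$
It is an isomorphism on $\pi_q$ for $q\neq1$. On $\pi_1$ it is injective, with cokernel $\ker(\pi_0U\to\pi_0V)=I$. So the square for $\mathbb D$ has total cofibre $\Sigma HI$. The square for $\mathbb H(-;\mathbb L)$ is a homotopy pushout, and the claim follows from sequence (1). ∎

**Remark 5.2.** The constants in Theorem A must depend on $d$. Triangulate $\mathbb{RP}^2$ and replace each vertex by $N$ copies. Declare a set of new vertices to be a simplex when its image is one. The resulting complex $X_N$ has dimension $3N-1$. Spreading each coordinate evenly over its $N$ copies embeds $\mathbb{RP}^2$ as a deformation retract of diameter $1/N$. So for $\delta\ge\epsilon\ge1/N$, the group $L_0^{\delta,\epsilon}(X_N;\mathrm{id},\mathbb Z)$ surjects onto $L_0(\mathbb Z[C_2])$, which has rank 2. But $L_0^c\cong H_0(\mathbb{RP}^2;\mathbb L)$ has rank 1. Hence $\delta_{3N-1}/\kappa_{3N-1}<1/N$.

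## 6. Proof of Theorem C

### 6.1. The upper bound

Let $\xi$ be the sign representation of $C_2$. We use the following case of Landweber's theorem [L, Theorem 2.2], which is reproved in [GI, Corollary 1.2]:

> For each $r\ge1$ there is a stable $C_2$-map $S^{r\xi}\to S^0$ whose degree on fixed points is $e(r)$.

**Lemma 6.1.** *Give $T=\tau_{\le r-1}\mathbb S$ the trivial action. Then $e(r)=0$ in the ring $\pi_0T^{tC_2}$.*

*Proof.* Compose Landweber's map with $S^0\to S^{r\xi}$. The composite has fixed-point degree $e(r)$ and underlying degree 0. In the Burnside ring it is therefore
$$e(r)-\tfrac{e(r)}2[C_2].$$
Its image in $\pi_0T^{hC_2}=T^0(BC_2)$ comes from the reduced degree-zero $T$-cohomology of the Thom space of $r\xi$ over $BC_2$. That group vanishes, because the Thom space has cells only in dimensions $\ge r$. The image of $[C_2]$ is the norm of 1, which vanishes in $\pi_0T^{tC_2}$. ∎

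Suppose a spectrum $Z$ has homotopy only in degrees $a,\dots,a+r-1$. The natural map $Z\to\tau_{\le a+r-1}(T\wedge Z)$ is an equivalence, because $\tau_{\ge r}\mathbb S\wedge Z$ has homotopy only in degrees $\ge a+r$. So such spectra are functorially $T$-modules, compatibly with any group action.

The Tate construction is lax symmetric monoidal [NS, Theorem I.3.1]. Thus the Tate spectrum of a $T$-module with $C_2$-action is a $T^{tC_2}$-module. By Lemma 6.1, its homotopy groups are annihilated by $e(r)$.

Taking $Z=\mathbb D(p)$ and $r=d$ proves Theorem C(1).

Under the hypothesis of Theorem C(2), the spectra $\mathbb W(p^{-1}\sigma)$ have homotopy only in degrees $1-r,\dots,0$. They therefore form a diagram of $T$-modules with $C_2$-action. Homotopy colimits and Postnikov truncations preserve this structure, since $T$ is connective. So $\mathbb D(p)$ is again such a module, which proves Theorem C(2).

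### 6.2. The lower bound

**Lemma 6.2.** *There is a $C_2$-equivariant equivalence $\mathbb W(R_d)\simeq\Sigma^{1-d}\tau_{\le d-1}K(\mathbb Q)$.*

*Proof.* The scheme $\operatorname{Spec}R_d$ is a union of $d+1$ hyperplanes in general position in affine $d$-space. Such rings were studied by Dayton and Weibel [DW]. We first recall why $R_d$ is $K_0$-regular.

The ring $\mathbb Q[x_1,\dots,x_N]/(x_1\cdots x_j)$ has $K_0=\mathbb Z$ and no negative $K$-theory, for all $N\ge j\ge1$. This follows by induction on $j$ from the Milnor square for the ideals $(x_1\cdots x_{j-1})$ and $(x_j)$, in which one of the maps to the common quotient is split. Since $N$ is arbitrary, these rings are $K_0$-regular. Each $R_d[1/t_i]$ is a localization of such a ring, and $K_0$-regularity is Zariski local by Vorst's theorem [We, V.8]. So $R_d$ is $K_0$-regular.

It follows that the map $\mathbb K(R_d)\to KH(R_d)$ to homotopy $K$-theory is an isomorphism on $\pi_q$ for $q\le0$ [We, IV.12].

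The functor $KH$ is homotopy invariant and satisfies descent for finite closed covers [We, IV.12]. Any intersection of at most $d$ of our hyperplanes is an affine space, and the intersection of all of them is empty. The nerve of the cover is thus $S^{d-1}$, and
$$KH(R_d)\simeq\operatorname{Map}(S^{d-1}_+,K(\mathbb Q))\simeq K(\mathbb Q)\vee\Sigma^{1-d}K(\mathbb Q).$$
The first summand comes from $\mathbb Q\to R_d$. These equivalences are equivariant, with trivial action on $S^{d-1}$, because all the comparison maps are induced by homomorphisms of commutative rings with trivial involution.

On the $K$-theory of free modules, $\mathbb Q\to R_d$ is an isomorphism on $\pi_0$. Hence
$$\mathbb W(R_d)\simeq\tau_{\le0}\operatorname{cofib}\big(K(\mathbb Q)\to\mathbb K(R_d)\big)\simeq\tau_{\le0}\Sigma^{1-d}K(\mathbb Q).$$
This is the stated spectrum. ∎

**Lemma 6.3.** *For $m\ge0$, give $T=\tau_{\le m}ko$ the trivial action. If an integer $N$ vanishes in $\pi_0T^{tC_2}$, then $2^{\phi(m)+1}$ divides $N$.*

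*Proof.* The element $N\in T^0(\mathbb{RP}^\infty)$ lies in the image of the norm map from $\pi_0T_{hC_2}=\mathbb Z$. The norm of 1 is the transfer of the trivial line bundle. This is $1+\ell$, where $\ell$ is the Hopf line bundle. So $N=a(1+\ell)$ for some integer $a$. Restriction to a point gives $N=2a$, and hence $a(\ell-1)=0$.

Now restrict to $\mathbb{RP}^m$. Since this space has dimension $m$, we have $T^0(\mathbb{RP}^m)=KO^0(\mathbb{RP}^m)$. By Adams [A, Theorem 7.4], $\ell-1$ has order $2^{\phi(m)}$ in this group. So $2^{\phi(m)}$ divides $a$. ∎

*Proof of Theorem C(3).* By (6) and Lemma 6.2,
$$\mathcal E_1(\mathrm{id}_{S^d},R_d)=\pi_0\big(\tau_{\le d-1}K(\mathbb Q)\big)^{tC_2}.$$
The spectrum $K(\mathbb Q)$ is the group completion of $\coprod_kBGL_k(\mathbb Q)$, with duality acting by inverse transpose. The inclusions
$$\Sigma_k\to GL_k(\mathbb Q)\to GL_k(\mathbb R)^{\rm top}\xleftarrow{\ \simeq\ }O(k)$$
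commute with block sum and with inverse transpose. Inverse transpose is the identity on $\Sigma_k$ and on $O(k)$. Group completion therefore gives equivariant maps
$$\mathbb S\to K(\mathbb Q)\to ko.$$
The actions on $\mathbb S$ and $ko$ are trivial, and the composite is the unit.

Put $m=d-1$ if $4\nmid d$, and $m=d$ if $4\mid d$. In both cases $e(d)=2^{\phi(m)+1}$. We claim that $K(\mathbb Q)\to\tau_{\le m}ko$ factors equivariantly through $\tau_{\le d-1}K(\mathbb Q)$.

This is clear when $m=d-1$. When $4\mid d$, the space of maps $\tau_{\ge d}K(\mathbb Q)\to\tau_{\le d}ko$ is equivalent to the discrete set $\operatorname{Hom}(K_d(\mathbb Q),\mathbb Z)$. By Borel's theorem, $K_d(\mathbb Q)$ is torsion for even $d>0$ [We, IV.1]. So this mapping space is contractible, and so is its space of homotopy fixed points. The factorization follows.

We obtain maps
$$\mathbb S^{tC_2}\to\big(\tau_{\le d-1}K(\mathbb Q)\big)^{tC_2}\to(\tau_{\le m}ko)^{tC_2}$$
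whose composite sends 1 to 1. Let $u$ be the image of 1 in the middle term. By Lemma 6.3, every integer annihilating $u$ is a multiple of $e(d)$. By Theorem C(1), $e(d)u=0$. So $u$ has order exactly $e(d)$. ∎

## References

- [A] J. F. Adams, *Vector fields on spheres*, Ann. of Math. 75 (1962).
- [BLR] A. Bartels, W. Lück, H. Reich, *The K-theoretic Farrell–Jones conjecture for hyperbolic groups*, Invent. Math. 172 (2008).
- [C] G. Carlsson, *On the algebraic K-theory of infinite product categories*, K-Theory 9 (1995).
- [CaP] M. Cárdenas, E. K. Pedersen, *On the Karoubi filtration of a category*, K-Theory 12 (1997).
- [Car] D. Carter, *Lower K-theory of finite groups*, Comm. Algebra 8 (1980).
- [CDH] B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories IV: Karoubi-Grothendieck-Witt theory*, arXiv:2611.13248.
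- [CP] G. Carlsson, E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995).
- [DW] B. Dayton, C. Weibel, *K-theory of hyperplanes*, Trans. Amer. Math. Soc. 257 (1980).
- [F] S. Ferry, *Epsilon-delta surgery over Z*, Geom. Dedicata 148 (2010).
- [GI] B. Guillou, D. Isaksen, *The Bredon–Landweber region in C₂-equivariant stable homotopy groups*, arXiv:1907.01539.
- [KW] D. Kasprowski, C. Winges, *Shortening binary complexes and commutativity of K-theory with infinite products*, arXiv:1705.09116.
- [L] P. Landweber, *On equivariant maps between spheres with involutions*, Ann. of Math. 89 (1969).
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [PQR] E. K. Pedersen, F. Quinn, A. Ranicki, *Controlled surgery with trivial local fundamental groups*, in High-dimensional manifold topology, World Scientific, 2003.
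- [PY] E. K. Pedersen, M. Yamasaki, *Stability in controlled L-theory*, Geom. Topol. Monogr. 9 (2006), 67–86.
- [Q1] F. Quinn, *Ends of maps II*, Invent. Math. 68 (1982).
- [Q2] F. Quinn, *Controlled K-theory I: Basic theory*, arXiv:math/0402396.
- [R1] A. Ranicki, *The algebraic theory of surgery I*, Proc. London Math. Soc. 40 (1980).
- [R2] A. Ranicki, *Additive L-theory*, K-Theory 3 (1989).
- [R3] A. Ranicki, *Algebraic L-theory and topological manifolds*, Cambridge Univ. Press, 1992.
- [RY] A. Ranicki, M. Yamasaki, *Controlled L-theory*, Geom. Topol. Monogr. 9 (2006), 105–153.
- [RYK] A. Ranicki, M. Yamasaki, *Controlled K-theory*, Topology Appl. 61 (1995).
- [We] C. Weibel, *The K-book*, Amer. Math. Soc., 2013.
- [Wn] S. Weinberger, *The topological classification of stratified spaces*, Univ. of Chicago Press, 1994.
- [WW] M. Weiss, B. Williams, *Automorphisms of manifolds and algebraic K-theory II*, J. Pure Appl. Algebra 62 (1989).
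- [Y1] M. Yamasaki, *L-groups of crystallographic groups*, Invent. Math. 88 (1987).
- [Y2] M. Yamasaki, *On controlled assembly maps*, RIMS Kôkyûroku Bessatsu B39 (2013), 197–214.
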